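\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde\tau}

\begin{document}

\begin{center}
{\large\bf Limit laws and almost sure fluctuations of the waiting times\\
for the lead in a branching Brownian motion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
\noindent{\slshape\bfseries Summary.} In a binary branching Brownian motion, let $\Theta_s$ be the time that elapses after $s$ until each particle present at time $s$ has had a descendant in the lead. X.~Chen \cite{Chen} showed that $\log\Theta_s\sim(2+2\sqrt2)s$ almost surely. We prove that $e^{-(2+2\sqrt2)s}\Theta_s$ converges in law to a Fr\'echet variable of index $\sqrt2-1$, multiplied by an explicit function of two martingale limits. We also determine its almost sure fluctuations, by an integral test from above and a law of the iterated logarithm from below, and we find the limit law of the waiting time of the leftmost particle.
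\end{quote}

\section{Introduction}

\subsection{The model}

A branching Brownian motion (BBM) starts from one particle at the origin. Particles perform independent standard Brownian motions, and each is replaced by two children at rate one. We write $\cN(t)$ for the population at time $t$, $X_u(t)$ for the position of $u$ (or of its ancestor) at time $t$, $R(t):=\max_{u\in\cN(t)}X_u(t)$, and $(\cF_t)$ for the natural filtration. Throughout,
\[
\alpha:=\sqrt2-1,\qquad \gamma:=2/\alpha=2+2\sqrt2 .
\]
Two martingale limits enter our results:
\begin{align*}
Z&:=\lim_{t\to\infty}\sum_{u\in\cN(t)}\big(2t-\sqrt2X_u(t)\big)e^{\sqrt2X_u(t)-2t},\\
Y&:=\lim_{t\to\infty}Y_t,\qquad Y_t:=\sum_{u\in\cN(t)}e^{-(2-\sqrt2)X_u(t)-(4-2\sqrt2)t}.
\end{align*}
Both exist and belong to $(0,\infty)$ almost surely, and $(Y_t)$ is bounded in $L^2$; see \cite{LS,Neveu}. Let $Z^-$ be the analogue of $Z$ for the reflected process $-X$.

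Building on Bramson's work \cite{Bramson}, Lalley and Sellke \cite{LS} proved that for some constant $c_0>0$, almost surely,
\begin{equation}\label{LS}
\lim_{r\to\infty}\lim_{t\to\infty}\PP\Big[R(t)\le\sqrt2t-\tfrac{3}{2\sqrt2}\log t+x\,\Big|\,\cF_r\Big]=\exp\big(-c_0Ze^{-\sqrt2x}\big).
\end{equation}
Roberts \cite{Roberts}, following Hu and Shi \cite{HuShi} in discrete time, showed that
\begin{equation}\label{HS}
\liminf_{t\to\infty}\frac{R(t)-\sqrt2t}{\log t}=-\frac3{2\sqrt2}\quad\text{almost surely.}
\end{equation}
Finally, there is a constant $c_*\in(0,\infty)$ such that
\begin{equation}\label{wtail}
w(\lambda):=\EE\big[e^{-\lambda Z}\big]\sim c_*\lambda^{-\alpha}\qquad(\lambda\to\infty);
\end{equation}
see \cite[Proposition A.1]{ABKgen} and \cite{ChenHou}. This is the decay of the travelling wave $\phi(x)=w(e^{-x})$, which solves $\phi''+2\phi'=\phi-\phi^2$, at the saddle point $0$.

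\subsection{The problem}

For $u\in\cN(s)$, let $\tau_u$ be the infimum of the $t>0$ such that $u$, or a descendant of $u$, is located at $R(s+t)$ at time $s+t$. These times are finite by \cite{LS}. Put
\[
\Theta_s:=\max_{u\in\cN(s)}\tau_u,
\]
and note that $s+\Theta_s$ is nondecreasing in $s$. Let $\ell(s)$ be the leftmost particle at time $s$. Chen \cite{Chen} proved that, almost surely,
\begin{equation}\label{chen}
\frac{\log\tau_{\ell(s)}}s\longrightarrow4,\qquad \frac{\log\Theta_s}s\longrightarrow\gamma .
\end{equation}
This determines both times up to a factor $e^{o(s)}$, and we know of no sharper estimate. Our aim is to identify these factors.

\subsection{The results}

Below, $\kappa\in(0,\infty)$ is the constant of Proposition \ref{two}. The variables $\be,\be'$ are standard exponential and $Z'$ is a copy of $Z$. These three are independent of each other and of the BBM.

\begin{theorem}\label{thmleft}
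As $s\to\infty$,
\[
s^{3/2}e^{-4s}\,\tau_{\ell(s)}\longrightarrow\frac{c_0}{\kappa}\,\frac{ZZ^-}{Z'}\,\frac{\be}{\be'}\qquad\text{in law.}
\]
\end{theorem}

For $\Theta_s$ there is no polynomial correction. Define
\[
\Lambda:=\kappa^{-1}Z\,(c_*Y)^{1+\sqrt2}.
\]

\begin{theorem}\label{thmlaw}
As $s\to\infty$, jointly with $(Z,Y)$,
\[
e^{-(2+2\sqrt2)s}\,\Theta_s\longrightarrow\Lambda\,\be^{-(1+\sqrt2)}\qquad\text{in law.}
\]
More generally, the point process on $(0,\infty]\times[-\infty,\infty]$ formed by the points
\[
\Big(e^{-\gamma s}\tau_u,\ \frac{X_u(s)+(2-\sqrt2)s}{\sqrt s}\Big),\qquad u\in\cN(s),
\]
converges in law, jointly with $(Z,Y)$, to a process which, given $(Z,Y)$, is Poisson with intensity $\Lambda^\alpha\alpha x^{-\alpha-1}dx\otimes\mathsf g(dy)$. Here $\mathsf g$ is the standard Gaussian law.
\end{theorem}

\begin{theorem}\label{thmas}
{\rm(i)} Almost surely,
\[
\liminf_{s\to\infty}\ (\log s)^{1+\sqrt2}\,e^{-(2+2\sqrt2)s}\,\Theta_s=\Lambda .
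\]
{\rm(ii)} For every positive nondecreasing function $f$, almost surely,
\[
\limsup_{s\to\infty}\frac{\Theta_s}{f(s)\,e^{(2+2\sqrt2)s}}=
\begin{cases}0&\text{if }\int^\infty f(s)^{1-\sqrt2}\,ds<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

In particular, the second limit in \eqref{chen} is refined to
\[
\limsup_{s\to\infty}\frac{\log\Theta_s-\gamma s}{\log s}=1+\sqrt2,\qquad
\liminf_{s\to\infty}\frac{\log\Theta_s-\gamma s}{\log\log s}=-(1+\sqrt2)\qquad\text{a.s.}
\]

\begin{remark}\rm
Theorem \ref{thmlaw} confirms the location $-(2-\sqrt2)s$ of the slowest particle indicated in \cite[Remark 1.3]{Chen}, and shows that its fluctuations are Gaussian. Heuristically, $\tau_u$ is exponential with rate $\kappa Z_u/Z$, where $Z_u$ is the part of $Z$ due to the descendants of $u$. Thus $\Theta_s$ behaves like a coupon collector's time in a random cascade, as in the occupancy schemes of Bertoin \cite{Bertoin} and Joseph \cite{Joseph}. We obtain $\kappa$ as a limit, in \eqref{kappa}, and have no closed form for it.
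\end{remark}

Section 2 contains a two-time estimate and an ergodic theorem for the path of the rightmost position. In Section 3 we fix this path and compute the probability that an independent BBM reaches it. Theorem \ref{thmleft} is proved in Section 4, and Theorems \ref{thmlaw} and \ref{thmas} in Section 5.

\section{The path of the rightmost position}

We work in the coordinates
\[
V_u(t):=2t-\sqrt2X_u(t),\qquad M_t:=\min_{u\in\cN(t)}V_u(t),\qquad m_t:=\tfrac32\log(t\vee1),
\]
so that the leader is the lowest particle and $Y_t=\sum_ue^{\alpha V_u(t)-2t}$. The many-to-one lemma reads
\[
\EE\sum_{u\in\cN(t)}F(V_u(r),r\le t)=\EE\big[e^{B_t}F(B_r,r\le t)\big],
\]
where $B$ is a centred Brownian motion with variance $2t$. For every real $\lambda$, $e^{-(\lambda-1)^2t}\sum_ue^{-\lambda V_u(t)}$ is a martingale of mean one. By Doob's inequality, for $\lambda,L>0$,
\begin{equation}\label{doob}
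\PP\big[\inf_{t\ge0}M_t\le-x\big]\le e^{-x},\qquad \PP\big[\min_{[0,L]}M\le-x\big]\le C_{\lambda,L}\,e^{-\lambda x}.
\end{equation}
Almost surely $M_t\to\infty$ and $\max_uV_u(t)\sim4t$, and \eqref{HS} gives $M_t\le m_t+o(\log t)$.

Constants $c,C$ are deterministic. In almost sure statements, the constants implicit in $O(\cdot)$ may be random. We use the Borel--Cantelli lemma in the following form.

\medskip\noindent{\bf(BC)} \emph{Let $(A_i)$ be a countable family of events, let $\cG_i$ be arbitrary $\sigma$-fields, and let $\pi_i\ge0$ be $\cG_i$-measurable with $\sum_i\EE\pi_i<\infty$. Almost surely on the event that $\PP[A_i|\cG_i]=O(\pi_i)$ for all but finitely many $i$, only finitely many $A_i$ occur.}

\medskip\noindent Indeed, for each integer $K$, the event $A_i\cap\{\PP[A_i|\cG_i]\le K\pi_i\}$ has probability at most $K\EE\pi_i$.

\subsection{Estimates at one and two times}

Call $\varphi:\mathbb R\to[0,1]$ \emph{admissible} if it is nonincreasing, $\varphi(-\infty)=1$, and $\varphi(z)=O(e^{-\beta z})$ for some $\beta>1$. Set
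\[
U_\varphi(t,x):=1-\EE\prod_{u\in\cN(t)}\big(1-\varphi(x+V_u(t)-m_t)\big).
\]
If each $u\in\cN(t)$ is marked, on the basis of its position and its own subtree, with probability $\varphi(x+V_u(t)-m_t)$, then $U_\varphi(t,x)$ is the probability that some particle is marked. Up to a change of variables, $U_\varphi$ solves the F-KPP equation. The following is \cite[Proposition 8.3]{Bramson}, in the form derived from it in \cite{ABKext}.

\begin{fact}[Bramson]
Let $\varphi$ be admissible. There are $\Gamma_r\downarrow1$ such that, for $r$ large, $t\ge8r$ and $x\ge12r$, the ratio of $U_\varphi(t,x)$ to
\[
\frac{t^{3/2}e^{-x}}{\sqrt{4\pi(t-r)}}\int_0^\infty U_\varphi(r,y+m_r)\,e^{y-\frac{(y-x+m_t)^2}{4(t-r)}}\big(1-e^{-\frac{xy}{t-r}}\big)\,dy
\]
lies in $[\Gamma_r^{-1},\Gamma_r]$.
\end{fact}

By a first moment bound, $\int_0^\infty ye^yU_\varphi(r,y+m_r)dy<\infty$. Use $1-e^{-z}\le z$ for one fixed $r$, and a first moment bound when $t\le8r$. This gives
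\begin{equation}\label{Uup}
U_\varphi(t,x)\le C_\varphi(1+x^+)e^{-x}\qquad(t\ge0,\ x\in\mathbb R).
\end{equation}
Dominated convergence, followed by $r\to\infty$, gives a constant $H(\varphi)\in(0,\infty)$ such that
\begin{equation}\label{Uas}
U_\varphi(t,x)\sim H(\varphi)\,xe^{-x}\qquad(x\to\infty,\ x^2/t\to0).
\end{equation}

Let $g:[0,L]\to[-\infty,\infty)$ be either continuous, or finite exactly on a nonempty finite set. By \eqref{doob}, the function
\[
\varphi_g(z):=\PP[\exists t\in[0,L]:z+M_t\le g(t)]
\]
is admissible. Put $H_L(g):=H(\varphi_g)$. Then $H_L$ is nondecreasing and $H_L(g+y)=e^yH_L(g)$. In particular $H_L$ is continuous on $C[0,L]$.

We shall also use $\varphi_*(z):=\min(1,e^{-9z/8})$ and $f_i(z):=\PP[z+\min_{[i,i+2]}M\le0]$. Since $f_i(z)=U_{f_0}(i,z+m_i)\le1$, \eqref{Uup} implies
\begin{equation}\label{fi}
f_i(z)\le Ce^{-\frac9{10}(z+m_i)}.
\end{equation}
Define
\[
D(t,d,x):=\PP\Big[x+\min_{[t,t+1]}M\le m_t,\ \ x+\inf_{[t+d,\infty)}M\le m_t\Big].
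\]

\begin{lemma}\label{twotime}
For $t\ge2$, $1\le d\le t$ and $x\ge t^{1/3}/2$, we have $D(t,d,x)\le Cxe^{-x}d^{-1/30}$.
\end{lemma}

\noindent{\bf Proof.} Let $\bar f_d(z):=\PP[z+\inf_{[d,\infty)}M\le0]$. Summing \eqref{fi} gives $\bar f_d(z)\le Cd^{-7/20}e^{-9z/10}$, and hence
\[
\bar f_d(z)\le\bar f_d(z)^{1/4}\le Cd^{-7/80}e^{-9z/40}.
\]
Let $n=\lfloor t\rfloor$. On the event defining $D$, choose two particles realizing the two conditions. Let $j\le n$ be the last integer time at which they have the same ancestor $u$, and put $z=x+V_u(j)-m_t$.

If $j<n$, then $u$ has two distinct descendants at time $j+1$ whose subtrees realize the two conditions. For a given particle of $\cN(j)$, this has conditional probability at most
\[
\EE\sum_{v\ne v'\in\cN(1)}f_{n-j-1}(z+V_v(1))\,\bar f_d(z+V_{v'}(1))\le C(n-j+1)^{-27/20}d^{-7/80}e^{-9z/8}.
\]
If $j=n$, the subtree of $u$ realizes both conditions. This has probability at most $f_0(z)^{3/4}\bar f_d(z)^{1/4}$, which satisfies the same bound by \eqref{doob} with $\lambda=6/5$. In both cases the probability is at most $\varphi_*(z+y_j)$, where
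\[
e^{-y_j}=C(n-j+1)^{-6/5}d^{-7/90}.
\]
Therefore $D(t,d,x)\le\sum_{j=0}^nU_{\varphi_*}(j,x-m_t+m_j+y_j)$.

By \eqref{Uup}, the terms with $j\ge t^{3/5}$ add up to at most
\[
Cxe^{-x}d^{-7/90}\sum_{t^{3/5}\le j\le n}(t/j)^{3/2}(n-j+1)^{-6/5}\le Cxe^{-x}d^{-7/90}.
\]
For $j<t^{3/5}$, use $\varphi_*(z)\le e^{-(1+\theta)z}$ with $\theta=t^{-3/10}/8$. By a first moment bound, the $j$-th term is at most
\[
e^{-(1+\theta)(x-m_t+y_j)+\theta^2j}\le Ct^2e^{-x}\exp(-t^{1/30}/16).
\]
These terms add up to at most $Ce^{-x}/t$. \hfill$\square$

\medskip
Given a time horizon $T$, we shall condition on $\cF_k$, where $k=k(T):=\lfloor T^{3/4}\rfloor$.

\begin{lemma}\label{sums}
Almost surely, $\sum_{v\in\cN(t)}(|V_v(t)|+\log t)e^{-V_v(t)}\to Z$, and the following holds for all admissible $\varphi$ and all $\eps>0$. As $T\to\infty$, uniformly in $t\in[\eps T,T]$, $|y|\le2\log T$ and $1\le d\le t$,
\begin{gather}
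e^y\sum_{v\in\cN(k)}U_\varphi(t,V_v(k)+y)\to H(\varphi)Z,\qquad e^y\max_{v\in\cN(k)}U_\varphi(t,V_v(k)+y)=O(T^{-1/30}),\label{sum1}\\
e^y\sum_{v\in\cN(k)}D(t,d,V_v(k)+y)\le CZd^{-1/30}\quad\text{for $T$ large}.\label{sum2}
\end{gather}
\end{lemma}

\noindent{\bf Proof.} Let $W_t=\sum_ve^{-V_v(t)}$. Restricted to particles whose paths have stayed above $-K$, this is a supermartingale with mean $\PP[\min_{[0,t]}B>-K]\le CKt^{-1/2}$. The maximal inequality at dyadic times and \eqref{doob} show that $W_t\le t^{-1/2+o(1)}$ almost surely. The first assertion follows.

Call $v\in\cN(k)$ \emph{typical} if $T^{1/3}\le V_v(k)\le T^{2/5}$. We claim that almost surely
\begin{equation}\label{atyp}
\sum_{v\text{ not typical}}\big(|V_v(k)|+T^{1/3}\big)e^{-V_v(k)}=o(T^{-1/30}).
\end{equation}
The particles below $T^{1/3}$ contribute $O(T^{1/3}W_k)\le T^{-1/24+o(1)}$. Those above $T^{2/5}$ contribute at most $2\sum_vV_v(k)e^{-V_v(k)}{\bf1}_{\{V_v(k)>k^{8/15}\}}$. The mean of this sum is $2\EE[B_k;B_k>k^{8/15}]$, which decays faster than any power of $k$. This proves \eqref{atyp}.

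Now apply \eqref{Uas} and Lemma \ref{twotime} to the typical particles. Apply \eqref{Uup}, \eqref{atyp} and the inequality $D(t,d,x)\le U_{f_0}(t,x)$ to the others. \hfill$\square$

\subsection{An ergodic theorem for the path}

For integers $n$ and $L\ge1$, put
\[
\xi_n:=(M_{n+t}-m_n)_{t\in[0,L]}\in C[0,L],\qquad h_n:=\max_{t\in[n,n+1]}(M_t-m_n)^+ .
\]
Ergodic theorems for the maximum and for the extremal process are due to Arguin, Bovier and Kistler \cite{ABKerg,ABKerg2}; see also Flath \cite{Flath}. We need a version for pieces of the path, together with a moment bound. As in those papers, the reason for decorrelation is that leaders at distant times have no recent common ancestor.

\begin{proposition}\label{erg}
{\rm(i)} Almost surely, $\sum_{n\le T}e^{2h_n}=O(T)$.

{\rm(ii)} There is a random element $\xi^L$ of $C[0,L]$ such that $\PP[\xi^L>g]=e^{-H_L(g)}$ for all $g$ that are finite on a finite set only. Almost surely, the empirical measures $\frac1J\sum_{j\le J}\delta_{\xi_{jL}+\log Z}$ converge weakly to its law.
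\end{proposition}

\noindent{\bf Proof.} Write $\PP_k=\PP[\,\cdot\,|\cF_k]$. All estimates hold almost surely, uniformly in $n\in[T/2,T]$.

\emph{Step 1: conditional laws.} Suppose that each $u\in\cN(n)$ is marked with probability $\varphi(V_u(n)-m_n+y)$. The $\PP_k$-probability that no particle is marked is
\[
\prod_{v\in\cN(k)}\big(1-U_\varphi(n-k,V_v(k)+y+m_{n-k}-m_n)\big),
\]
and $m_n-m_{n-k}\to0$. So \eqref{sum1}, with $\varphi=\varphi_g$, gives
\begin{equation}\label{fdd}
\PP_k[\xi_n>g]\to e^{-ZH_L(g)} .
\end{equation}
With $\varphi(z)=\PP[z+\max_{[0,L]}M\le0]$, it gives for large $T$
\begin{equation}\label{uptail}
\PP_k[\max\xi_n>y]\le\exp(-c_LZe^y)\qquad(0\le y\le\log T).
\end{equation}

Next fix $K,\eta>0$. Mark $u$ if, during $[n,n+L]$, the minimum of its subtree reaches $m_n+K$ and has $\delta$-modulus of continuity larger than $\eta$. By \eqref{doob}, this has probability at most $\min(p_\delta,Ce^{-3z})$, where $z=V_u(n)-m_n$ and $p_\delta\to0$ as $\delta\to0$. This is at most $\varphi_*(z+y_\delta)$, with $y_\delta\to\infty$. So the $\PP_k$-probability that some particle is marked is asymptotically at most $H(\varphi_*)Ze^{-y_\delta}$. If none is marked and $\max\xi_n\le K$, the $\delta$-modulus of $\xi_n$ is at most $\eta$.

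Together with \eqref{fdd} and \eqref{uptail}, this proves tightness. By \eqref{fdd}, the $\PP_k$-law of $\xi_n$, translated by the number $\log Z$, converges to the law of a process $\xi^L$ as in (ii).

\emph{Step 2: covariances.} Let $0\le K\le\log T$, and let $G(\xi)$ be a bounded function of $\xi\wedge K$. Write $\xi_n=\min_{v\in\cN(k)}\xi_n^v$, where $\xi^v_n$ involves only the descendants of $v$, and set $A_n^v=\{\min\xi_n^v<K\}$. Under $\PP_k$ the pairs $(\xi_n^v\wedge K,\xi_{n'}^v\wedge K)$ are independent for different $v$. We replace them, one at a time, by pairs with the same marginals and independent components.

For any bounded $F$, the function $F(\xi,\xi')-F(\xi,K)-F(K,\xi')+F(K,K)$ vanishes unless both arguments differ from the constant path $K$. The expectation of its last three terms depends only on the marginals. Consequently
\[
|\mathrm{Cov}_k(G(\xi_n),G(\xi_{n'}))|\le4\|G\|_\infty^2\sum_v\big(\PP_k[A_n^v\cap A_{n'}^v]+\PP_k[A_n^v]\,\PP_k[A_{n'}^v]\big).
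\]
If $n'-n\ge2L$ and $T$ is large, then
\[
\PP_k[A_n^v\cap A_{n'}^v]\le\sum_{i=0}^{L-1}D\big(n+i-k,\tfrac{n'-n}2,V_v(k)-K-2\big).
\]
By \eqref{sum1} and \eqref{sum2}, the covariance is $O(\|G\|^2_\infty e^{2K}(1+|n-n'|)^{-1/30})$. Hence, for any set $I$ of integers in $[T/2,T]$,
\begin{equation}\label{var}
\mathrm{Var}_k\Big(\frac1T\sum_{n\in I}G(\xi_n)\Big)=O\big(\|G\|_\infty^2e^{2K}T^{-1/30}\big).
\end{equation}

\emph{Step 3: conclusion.} For (i), take $L=1$, $K=\frac1{360}\log T$ and $G(\xi_n)=e^{2(h_n\wedge K)}$. The conditional means are $O(1)$ by \eqref{uptail}, and the variance \eqref{var} is $O(T^{-1/60})$. By \eqref{HS}, the truncation has no effect for large $T$. Chebyshev's inequality and (BC) along $T=2^i$ give (i).

For (ii), fix $K$, a continuous $G$ and $\rho\in(1,2]$. Take $T=\rho^i$ and $I=L\mathbb N\cap(T/\rho,T]$. By Step 1, \eqref{var} and (BC), the average of $G(\xi_n)$ over $I$ converges almost surely to $\EE[G(\xi^L-\log z)]$, evaluated at $z=Z$. Letting $\rho\downarrow1$ gives the same limit for the Ces\`aro means. Use a countable convergence-determining family of functions $G$, and then let $K\to\infty$ with the help of (i). \hfill$\square$

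\section{A race between two independent processes}

Primes refer to an independent BBM, which we call the challenger. For a continuous function $b$, put
\[
q_b(r,x,T):=\PP'\big[x+M'_{t-r}>b(t)\text{ for all }t\in[r,T]\big].
\]
This is the probability that a BBM started from $x$ at time $r$ has not reached $b$ by time $T$. It is nondecreasing in $x$ and nonincreasing in $b$.

\begin{proposition}\label{two}
There is a constant $\kappa\in(0,\infty)$ such that, almost surely,
\[
\sup_{0\le r\le(\log T)^4}\ \sup_{x\in\mathbb R}\ \big|q_M(r,\log T+x,T)-w(\kappa e^{-x}/Z)\big|\longrightarrow0\qquad(T\to\infty).
\]
\end{proposition}

In the original coordinates, let $\mathcal T(z)$ be the time the challenger needs to make up a handicap $z$. The proposition shows that $e^{-\sqrt2z}\mathcal T(z)$ converges in law to $Z\be/(\kappa Z')$. The estimate $\log\mathcal T(z)\sim\sqrt2z$ is \cite[Proposition 3.1]{Chen}. The decomposition into blocks below is in the spirit of Pickands \cite{Pickands}.

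\medskip\noindent{\bf Proof.} Fix a path $M$ satisfying \eqref{HS} and Proposition \ref{erg} for all $L$, so that $Z$ is now a number. By monotonicity it is enough to treat a fixed $x$. The challenger starts from $a:=\log T+x$ at time $r$. All estimates are uniform in $r$.

\emph{Step 1: a union bound.} For a set $I$ of integers in $[0,T]$, let $\mathcal B_I$ be the event that the challenger reaches $M$ during $[n,n+1]\cap[r,T]$ for some $n\in I$. We claim that
\begin{equation}\label{union}
\PP'[\mathcal B_I]\le\EE'\min\Big(1,\ CZ'e^{-x}\,\frac1T\sum_{n\in I}e^{h_n}\Big)+o(1).
\end{equation}
Up to time $\sqrt T+1$ we have $M\le0.8\log T$. By \eqref{doob}, these times contribute $o(1)$. For $n\ge\sqrt T$, condition on the challenger at age $k_0=T^{1/4}$. By \eqref{Uup} for $f_0$, the conditional probability of reaching $M$ during $[n,n+1]$ is at most
\[
Ce^{h_n-a}\sum_{v\in\cN'(k_0)}\big(|V'_v(k_0)|+\log T\big)e^{-V'_v(k_0)}.
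\]
The first assertion of Lemma \ref{sums} now gives \eqref{union}.

\emph{Step 2: blocks.} Fix $\eps\in(0,1)$, $K\ge0$ and $L\ge1$. Let $\mathcal J$ be the set of integers $j$ with $[jL,(j+1)L]\subset[\eps T,T]$, and let $g_j=\xi_{jL}\wedge(K-\log Z)$. Let $E_j$ be the event that the challenger reaches $m_{jL}+g_j(t)$ at time $jL+t$ for some $t\in[0,L]$.

If $E_j$ occurs, the challenger has reached $M$. Conversely, if it reaches $M$ before $T$, then some $E_j$ occurs or $\mathcal B_I$ occurs, where
\[
I=\{n\le T:\ n\le\eps T+L,\ \text{ or }\ n\ge T-L-1,\ \text{ or }\ h_n>K-\log Z-1\}.
\]
By Proposition \ref{erg}(i), $\limsup_TT^{-1}\sum_{n\in I}e^{h_n}=O(\eps+e^{-K})$, with a constant that does not depend on $L$. So \eqref{union} gives
\begin{equation}\label{trunc}
\limsup_{T\to\infty}\Big|q_M(r,a,T)-\PP'\Big[\bigcap_{j\in\mathcal J}E_j^c\Big]\Big|\le\Delta(\eps,K),
\end{equation}
where $\Delta(\eps,K)\to0$ as $\eps\to0$ and $K\to\infty$.

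For $v\in\cN'(k)$, let $E_j^v$ be the event that $E_j$ is realized by a descendant of $v$. With $t_j=jL-r-k$,
\[
\PP'_k[E_j^v]=U_{\varphi_{g_j}}\big(t_j,V'_v(k)+a+m_{t_j}-m_{jL}\big).
\]
By \eqref{sum1} and monotonicity in $g_j$, the quantity $e^a\sum_v\PP'_k[E_j^v]$ is bounded uniformly in $j$. For the same reason it equals $Z'H_L(g_j)+o(1)$, uniformly over those $j$ for which $\xi_{jL}$ lies in a given compact set. The empirical measures of Proposition \ref{erg}(ii) converge, and so are tight. Thus, $\PP'$-almost surely,
\begin{equation}\label{first}
\sum_{j\in\mathcal J}\sum_v\PP'_k[E_j^v]\longrightarrow\lambda Z',\qquad
\lambda:=\frac{(1-\eps)e^{-x}\kappa_{K,L}}{Z},\quad \kappa_{K,L}:=\frac{\EE H_L(\xi^L\wedge K)}L .
\end{equation}

\emph{Step 3: visits to several blocks.} Let $p_v=\PP'_k[\bigcup_jE_j^v]$. Decomposing according to the last block visited,
\[
\sum_j\PP'_k[E_j^v]-p_v=\sum_j\PP'_k\Big[E_j^v\cap\bigcup_{j'>j}E_{j'}^v\Big].
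\]
On the $j$-th event on the right, there is $d\in\{1,\dots,L\}$ with the following property. With $n=(j+1)L-d$, the descendants of $v$ reach $m_T+K-\log Z$ during $[n,n+1]$, and again at or after time $n+d$. Moreover $m_T\le m_{n-r-k}+C_\eps$. By \eqref{sum2}, for large $T$,
\[
0\le\sum_{j,v}\PP'_k[E_j^v]-\sum_vp_v\le O(1)\,\frac{Z'}L\sum_{d=1}^Ld^{-1/30}\le C_1Z'L^{-1/30},
\]
where $C_1$ depends on $\eps,K,x,Z$ but not on $L$. Also $\max_vp_v\to0$ by \eqref{sum1}. Since $\PP_k'[\bigcap_jE_j^c]=\prod_v(1-p_v)$, dominated convergence yields
\begin{equation}\label{sandwich}
w(\lambda)-o(1)\le\PP'\Big[\bigcap_jE_j^c\Big]\le w\big((\lambda-C_1L^{-1/30})^+\big)+o(1).
\end{equation}
As $\kappa_{K,L}$ is nondecreasing in $K$, we may define the deterministic constant
\begin{equation}\label{kappa}
\kappa:=\lim_{K\to\infty}\liminf_{L\to\infty}\kappa_{K,L}\in[0,\infty].
\end{equation}
In \eqref{trunc} and \eqref{sandwich}, let $L\to\infty$ along a sequence realizing the lower limit, and then let $K\to\infty$ and $\eps\to0$. We obtain $q_M(r,a,T)\to w(\kappa e^{-x}/Z)$, where $w(\infty)=0$.

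\emph{Step 4: $0<\kappa<\infty$.} Applying \eqref{union} to all $n\le T$ shows that the limit is positive for large $x$. Hence $\kappa<\infty$.

For positivity, repeat the derivation of \eqref{sandwich} with $\eps=1/2$ and $K=x=0$, but with $g_j$ set equal to $-\infty$ on $(0,L]$. In \eqref{first}, $\kappa_{0,L}$ is replaced by $c/L$. Here $c>0$ does not depend on $L$, because the law of $\xi^L(0)$ does not. In Step 3 only $d=L$ is needed, so the error is $C_1Z'L^{-31/30}$. Therefore
\[
w(\kappa/Z)\le w\Big(\Big(\frac{c}{2ZL}-C_1L^{-31/30}\Big)^+\Big),
\]
which is less than $1$ for large $L$. \hfill$\square$

\medskip
The time $\Theta_s$ is governed by events of exponentially small probability, so we need $q_M$ with a small \emph{relative} error. We obtain this from Proposition \ref{two} by stopping the particles at a fixed level, as in Neveu \cite{Neveu}.

\begin{proposition}\label{rel}
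Almost surely, as $T\to\infty$, uniformly in $0\le r\le\log T$,
\begin{align}
q_M(r,x,T)&=O\big(e^{\alpha x^+}T^{-\alpha}\big)&&\text{uniformly in }x\in\mathbb R,\label{relup}\\
q_M(r,x,T)&\sim c_*(Z/\kappa)^\alpha e^{\alpha x}T^{-\alpha}&&\text{uniformly in }\tfrac13\log T\le x\le\tfrac9{10}\log T.\label{relas}
\end{align}
\end{proposition}

\noindent{\bf Proof.} Let $a=\log T$. We may assume that $0\le x\le a$. Start the challenger from $x$ and freeze each particle when it first reaches $a$. A finite number $N$ of particles are frozen, at times $\sigma_1,\dots,\sigma_N$ after the start. Decomposing the derivative martingale along this line gives $e^{-x}Z'=e^{-a}\sum_{i\le N}Z_i'$, where, given $N$, the $Z'_i$ are independent copies of $Z$ (see \cite{Neveu}). Thus
\begin{equation}\label{neveu}
\EE'\big[w(\lambda)^N\big]=w(\lambda Te^{-x})\qquad(\lambda>0).
\end{equation}

By \eqref{doob}, some particle reaches $-3a$ with probability at most $T^{-3}$. By the many-to-one lemma, the mean number of particles that stay in $[-3a,a]$ for a time $a^4/2$ is at most $Ce^{a-ca^2}$. So $\PP'[\max_i\sigma_i>a^4/2]\le2T^{-3}$ for large $T$. For a continuous $b$, put
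\[
Q_b:=\EE'\Big[\prod_{i\le N}q_b(r+\sigma_i,a,T);\ \max_i\sigma_i\le a^4/2\Big].
\]
The strong branching property and \eqref{doob} give
\begin{equation}\label{line}
Q_b-\exp\big(\max_{[r,a^4]}b-x\big)\le q_b(r,x,T)\le Q_b+2T^{-3}.
\end{equation}
The term subtracted on the left bounds the probability of reaching $b$ before being frozen.

Take $b=M$ and $\eps\in(0,1)$. By Proposition \ref{two}, for large $T$ every factor in $Q_M$ lies between $w((1+\eps)\kappa/Z)$ and $w((1-\eps)\kappa/Z)$. So \eqref{neveu} and \eqref{line} give
\[
w\big((1+\eps)\kappa Te^{-x}/Z\big)-2T^{-3}-T^{o(1)}e^{-x}\le q_M(r,x,T)\le w\big((1-\eps)\kappa Te^{-x}/Z\big)+2T^{-3}.
\]
Now use \eqref{wtail}. The term $T^{o(1)}e^{-x}$ is $o(e^{\alpha x}T^{-\alpha})$ for $x\ge a/3$, since $\sqrt2/3>\alpha$. \hfill$\square$

\section{Proof of Theorem \ref{thmleft}}

The particles of $\cN(s)$ influence the path that they are trying to reach. To remove this dependence, we compare $M$ with the minimum over only a part of the population. For an integer $S$, let
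\[
\cL_S:=\{u\in\cN(S):V_u(S)\ge2S\}=\{u\in\cN(S):X_u(S)\le0\}.
\]
For $t\ge S$, let $b_S(t)\ge M_t$ be the lowest position at time $t$ of a descendant of $\cN(S)\setminus\cL_S$. Let $\cG_S$ be generated by $\cF_S$ and the subtrees of the particles of $\cN(S)\setminus\cL_S$.

\begin{lemma}\label{bg}
Almost surely, for all large $S$,
\begin{equation}\label{bS}
b_S(t)\le m_t+S/100\qquad(S\le t\le e^{6S}),
\end{equation}
and, whenever $e^{3S}\le T\le e^{5S}$, $S\le r\le(\log T)^4$ and $x\ge\log T-S/100$,
\begin{equation}\label{diff}
0\le q_M(r,x,T)-q_{b_S}(r,x,T)\le e^{-S/2}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} For \eqref{bS} we use many independent subtrees, as in \cite[Proposition 2.5]{Chen}. By \eqref{atyp} with $k=S$, the particles with $S^{4/9}\le V_u(S)\le S^{8/15}$ carry asymptotically the whole of $Z$. Each of them contributes at most $Se^{-S^{4/9}}$, so there are eventually at least $S$ of them. By \eqref{HS}, for large $S$,
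\[
\PP[M_t\le m_t+S/200\text{ for all }t\le e^{6S}]\ge1/2 .
\]
Hence \eqref{bS} eventually fails with $\cF_S$-conditional probability at most $2^{-S}$, and (BC) applies.

Call an integer $n\ge2S$ \emph{bad} if a descendant of $\cL_S$ reaches $m_{n+1}+S/100$ during $[n,n+1]$. By \eqref{fi}, this has probability at most
\[
C\,\EE\sum_{u\in\cL_S}e^{-\frac9{10}(V_u(S)-S/100)}\le Ce^{S-1.8S+0.009S}\le Ce^{-0.79S}.
\]
Apply Markov's inequality to the number of bad $n\le e^i$, for each integer $i\le5S$. It follows that almost surely, for large $S$ and all $T\le e^{5S}$, there are at most $CTe^{-0.7S}$ bad integers $n\le T$. If $n\in[2S,T]$ is not bad, then $M=b_S$ on $[n,n+1]$ by \eqref{bS}.

The difference in \eqref{diff} is the probability that the challenger reaches $b_S$ but not $M$. Up to time $2(\log T)^4+1$ we have $b_S\le S/50$, so these times contribute at most $e^{-2S}$ by \eqref{doob}. By \eqref{Uup} and \eqref{bS}, each bad $n\ge2(\log T)^4$ contributes at most $CSe^{S/50}/T$. Summing over $n$ gives \eqref{diff}. \hfill$\square$

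\medskip
For $u\in\cN(s)$, let $\cH_u$ be generated by $\cF_s$ and the subtrees of the other particles of $\cN(s)$. (Particles carry their Ulam--Harris labels.) Let $M^{(u)}\ge M$ be the minimum over these other subtrees. The branching property gives
\begin{equation}\label{cond}
\PP[s+\tau_u>T\,|\,\cH_u]=q_{M^{(u)}}(s,V_u(s),T)\le q_M(s,V_u(s),T).
\end{equation}
If $u$ descends from $\cL_S$, then $M^{(u)}\le b_S$, so this probability is also at least $q_{b_S}(s,V_u(s),T)$.

\medskip\noindent{\bf Proof of Theorem \ref{thmleft}.} Let $M^-$ be the analogue of $M$ for $-X$, and put $\zeta_s=s^{-3/2}e^{M_s^-}$. By \eqref{LS}, $\zeta_s$ converges in law to $\be'/(c_0Z^-)$, jointly with $(Z,Z^-)$. Fix $x>0$, and let $T=xs^{-3/2}e^{4s}$ and $S=\lfloor s\rfloor$. Then
\[
V_{\ell(s)}(s)=4s-M_s^-=\log T-\log(x\zeta_s).
\]
The probability that some particle is below $2S$ at time $S$ and above $3S$ at time $s$ is at most $Ce^{s-cS^2}$. So $\ell(s)$ descends from $\cL_S$ with probability tending to one. By \eqref{cond}, \eqref{diff} and Proposition \ref{two},
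\[
\PP[s+\tau_{\ell(s)}>T]=\EE\,w(\kappa x\zeta_s/Z)+o(1)\longrightarrow\EE\,w\Big(\frac{\kappa x\be'}{c_0ZZ^-}\Big)=\PP\Big[\frac{c_0ZZ^-\be}{\kappa Z'\be'}>x\Big].\qquad\square
\]

\section{Proofs of Theorems \ref{thmlaw} and \ref{thmas}}

Call $(s,T)$ an \emph{$S$-pair} if $S\le s\le1.01S$ and $|\log T-\gamma s|\le\sqrt S$. For large $S$ this implies $4.8S\le\log T\le5S$. Let $\cL_S(s)$ be the set of $u\in\cN(s)$ that descend from $\cL_S$ and satisfy $1.9S\le V_u(s)\le4.2S$. For such a $u$, let $\wt_{u,s}$ be the first time after $s$ at which its subtree reaches $b_S$. This time is counted from $0$, so $\wt_{u,s}\le s+\tau_u$.

Given $\cG_S\vee\cF_s$, the times $\wt_{u,s}$ are independent, and $\wt_{u,s}>T$ has probability $q_{b_S}(s,V_u(s),T)$. The next lemma allows us to use them in place of the true waiting times.

\begin{lemma}\label{dec}
{\rm(i)} Almost surely, as $S\to\infty$, uniformly over $S$-pairs and $x\in[1.9S,4.2S]$,
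\begin{equation}\label{qb}
q_{b_S}(s,x,T)\sim c_*(Z/\kappa)^\alpha e^{\alpha x}T^{-\alpha}.
\end{equation}
{\rm(ii)} For each $S$, fix a deterministic family of at most $S$ such pairs. Almost surely, uniformly over these pairs, $\sum_{u\in\cL_S(s)}e^{\alpha V_u(s)-2s}\to Y$, and for large $S$
\[
\{u\in\cN(s):s+\tau_u>T\}=\{u\in\cL_S(s):\wt_{u,s}>T\}.
\]
\end{lemma}

\noindent{\bf Proof.} Apply \eqref{line} with $r=s$ to both $M$ and $b_S$. By Proposition \ref{two}, for large $T$ all factors in $Q_M$ and $Q_{b_S}$ are at most $\rho:=w(\kappa/(2Z))<1$. By \eqref{diff}, corresponding factors differ by at most $e^{-S/2}$. Choose $\lambda>0$ with $w(\lambda)=\sqrt\rho$. Since $N\rho^{N-1}=O(w(\lambda)^N)$, \eqref{neveu} and \eqref{wtail} give
\[
Q_M-Q_{b_S}\le e^{-S/2}\,\EE'[N\rho^{N-1}]=O\big(e^{-S/2}e^{\alpha x}T^{-\alpha}\big).
\]
By \eqref{bS}, the error terms in \eqref{line} are at most $2T^{-3}+e^{S/50-x}$. They satisfy the same bound, because $0.02-1.9\sqrt2+5\alpha<-1/2$. Thus
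\begin{equation}\label{reldiff}
q_M(s,x,T)-q_{b_S}(s,x,T)=O\big(e^{-S/2}e^{\alpha x}T^{-\alpha}\big),
\end{equation}
and (i) follows from \eqref{relas}.

Weighting the particles by $e^{\alpha V_u(s)-2s}$ turns the path of $V$ into a Brownian motion with drift $2\sqrt2\in(2,4)$. Gaussian tail bounds then give
\begin{equation}\label{out}
\EE\sum_{u\in\cN(s)\setminus\cL_S(s)}e^{\alpha V_u(s)-2s}\le Ce^{-cS},
\end{equation}
which proves the first part of (ii).

In the second part, the set on the right is contained in the set on the left. Put $\pi_u=e^{-S/2}e^{\alpha V_u(s)}T^{-\alpha}$ for $u\in\cL_S(s)$, and $\pi_u=e^{\alpha V_u(s)}T^{-\alpha}$ for the other $u\in\cN(s)$. By \eqref{cond}, \eqref{reldiff} and \eqref{relup}, the $\cH_u$-conditional probability that $u$ belongs to the left set only is $O(\pi_u)$. Since $e^{2s}T^{-\alpha}\le e^{\sqrt S}$, \eqref{out} gives $\EE\sum_u\pi_u\le Ce^{-cS}$. We conclude by (BC). \hfill$\square$

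\medskip
We shall also use the following consequence of the many-to-one lemma:
\begin{equation}\label{sq}
\EE\sum_{v\in\cN(r)}\big(e^{\alpha V_v(r)-2r}\big)^2=e^{-(4\sqrt2-5)r},\qquad\text{where }4\sqrt2-5>0 .
\end{equation}

\subsection{The limit law}

Let $I$ be an interval and let $y_u=(X_u(s)+(2-\sqrt2)s)/\sqrt s$. First,
\begin{equation}\label{clt}
\sum_{u\in\cN(s)}e^{\alpha V_u(s)-2s}\,{\bf1}_{\{y_u\in I\}}\longrightarrow Y\mathsf g(I)\qquad\text{in probability.}
\end{equation}
Indeed, given $\cF_r$, the mean of this sum tends to $Y_r\mathsf g(I)$ as $s\to\infty$. Its conditional variance is at most $\sup_t\EE[Y_t^2]$ times the sum in \eqref{sq}. Letting $r\to\infty$ gives \eqref{clt}.

It suffices to prove the theorem along sequences $s\to\infty$ with distinct values of $S=\lfloor s\rfloor$. For $x>0$, the pair $(s,s+xe^{\gamma s})$ is eventually an $S$-pair. By Lemma \ref{dec} and \eqref{clt},
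\[
\sum_{u\in\cL_S(s),\ y_u\in I}\PP\big[\wt_{u,s}>s+xe^{\gamma s}\,\big|\,\cG_S\vee\cF_s\big]\longrightarrow c_*(Z/\kappa)^\alpha x^{-\alpha}Y\mathsf g(I)=\Lambda^\alpha x^{-\alpha}\mathsf g(I)
\]
in probability. The largest term is $O(e^{(4.2\alpha-2)S})$, which tends to $0$.

Consider finitely many disjoint rectangles $(x,x']\times I$ with $0<x<x'\le\infty$, and count the points $(e^{-\gamma s}(\wt_{u,s}-s),y_u)$, $u\in\cL_S(s)$, in each. These points are conditionally independent. So the conditional joint generating function of the counts converges in probability to that of independent Poisson variables with means $\Lambda^\alpha(x^{-\alpha}-x'^{-\alpha})\mathsf g(I)$.

The conditioning includes $\cF_s$, and $(Z,Y)$ is a limit of $\cF_s$-measurable variables. Hence the convergence holds jointly with $(Z,Y)$. By Lemma \ref{dec}(ii), the counts eventually agree with those of the points $(e^{-\gamma s}\tau_u,y_u)$, $u\in\cN(s)$. This proves the convergence of the point process. The rectangle $(x,\infty]\times[-\infty,\infty]$ gives the assertion about $\Theta_s$, and Theorem \ref{thmlaw} is proved. \hfill$\square$

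\subsection{The lower envelope}

Fix a rational $\lambda>0$ and put $T(s)=\lambda e^{\gamma s}(\log s)^{-1/\alpha}$, so that $e^{2s}T(s)^{-\alpha}=\lambda^{-\alpha}\log s$.

\medskip\noindent\emph{The lower limit is at least $\Lambda$.} Let $s$ run through $\delta\mathbb N$, and let $S=\lfloor s\rfloor$. By Lemma \ref{dec} and conditional independence,
\[
\PP\big[\wt_{u,s}\le T(s)\text{ for all }u\in\cL_S(s)\,\big|\,\cG_S\vee\cF_s\big]\le s^{-(\Lambda/\lambda)^\alpha+o(1)} .
\]
On $\{\Lambda>\lambda\}$ this is $O(s^{-1}(\log s)^{-2})$. By (BC), almost surely on this event, $s+\Theta_s>T(s)$ for all large $s\in\delta\mathbb N$. Since $s+\Theta_s$ is monotone, the lower limit in Theorem \ref{thmas}(i) is then at least $\lambda e^{-\gamma\delta}$. Let $\delta\downarrow0$ and let $\lambda$ range over the rationals.

\medskip\noindent\emph{The lower limit is at most $\Lambda$.} Fix $\eta\in(0,1/3)$. For $1\le i\le S^{1-2\eta}$, put $s_i=S+iS^\eta$ and $T_i=T(s_i)$. Let
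\[
F_i:=\{\wt_{v,s_i}\le T_i\text{ for all }v\in\cL_S(s_i)\}.
\]
We apply the second moment method to these events, conditionally on $\cG_S$. For $u\in\cL_S$, let $E_{u,i}$ be the event that $u$ has a descendant $v\in\cL_S(s_i)$ with $\wt_{v,s_i}>T_i$. Then $F_i=\bigcap_uE_{u,i}^c$, and events with different $u$ are independent given $\cG_S$. Write
\[
p_{u,i}=\PP[E_{u,i}|\cG_S],\qquad p_{u,ij}=\PP[E_{u,i}\cap E_{u,j}|\cG_S],\qquad \omega_u=e^{\alpha V_u(S)-2S}.
\]
We have $\sum_u\omega_u\le Y_S$, and eventually $\max_u\omega_u\le e^{(4.2\alpha-2)S}\le e^{-S/4}$. A first moment bound and \eqref{qb} give
\[
p_{u,i}\le(1+o(1))\,c_*(Z/\kappa)^\alpha\lambda^{-\alpha}\,\omega_u\log S .
\]
Therefore, uniformly in $i$,
\begin{equation}\label{Fi}
\PP[F_i|\cG_S]\ge S^{-(\Lambda/\lambda)^\alpha+o(1)} .
\end{equation}

Let $i<j$, and suppose that $E_{u,i}$ and $E_{u,j}$ are realized by $v\in\cN(s_i)$ and $v'\in\cN(s_j)$. There are two cases.

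In the first case, $v$ does not split during $[s_i,s_j]$ and $v'=v$. Since $\alpha^2+2\alpha=1$, the process $e^{\alpha V_v}$, set to zero when $v$ splits, is a martingale. By \eqref{qb}, this case has conditional probability
\[
O\big(\omega_ue^{2s_i}T_j^{-\alpha}\big)=O\big(\omega_ue^{-2S^\eta}\log S\big).
\]

In the second case, $v$ has a descendant $v''\ne v'$ in $\cN(s_j)$. Then $u$ has two distinct descendants at time $s_j$ whose subtrees avoid $b_S$ during $[s_j,T_i]$. By \eqref{relup} and $q_{b_S}\le q_M$, this has conditional probability at most
\[
O(T_i^{-2\alpha})\,e^{2\alpha V_u(S)}\,\EE\Big[\Big(\sum_{z\in\cN(s_j-S)}\big(1+e^{\alpha V_z(s_j-S)}\big)\Big)^2\Big]\le\omega_u^2e^{o(S)} .
\]
Here we used $s_j-S=o(S)$ and the $L^2$-boundedness of $Y_t$ and of $e^{-t}\#\cN(t)$.

Summing over $u$, we find that $\sum_up_{u,ij}\to0$ uniformly in $i<j$. Hence
\[
\frac{\PP[F_i\cap F_j|\cG_S]}{\PP[F_i|\cG_S]\,\PP[F_j|\cG_S]}=\prod_u\frac{1-p_{u,i}-p_{u,j}+p_{u,ij}}{(1-p_{u,i})(1-p_{u,j})}\le\prod_u(1+2p_{u,ij})=1+o(1).
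\]
On the event $E=\{(\Lambda/\lambda)^\alpha<1-3\eta\}$, \eqref{Fi} gives $\sum_i\PP[F_i|\cG_S]\to\infty$. By Chebyshev's inequality, $\PP[\bigcup_iF_i|\cG_S]\to1$ on $E$. It follows that $\PP[E\setminus\bigcup_iF_i]\to0$.

So, almost surely on $E$, some $F_i$ occurs for infinitely many $S$. By Lemma \ref{dec}(ii), $F_i$ implies $\Theta_{s_i}\le T(s_i)$ when $S$ is large. The lower limit is thus at most $\lambda$ on $E$. Letting $\eta\downarrow0$ and varying $\lambda$ completes the proof of Theorem \ref{thmas}(i). \hfill$\square$

\subsection{The upper envelope}

We may assume that $f\ge1$.

\medskip\noindent\emph{The convergent case.} Let $T_n=\eps f(n-1)e^{\gamma n}$. By \eqref{cond} and \eqref{relup}, $\PP[n+\tau_u>T_n|\cH_u]=O(e^{\alpha V_u(n)}T_n^{-\alpha})$ for $u\in\cN(n)$ and large $n$. Moreover
\[
\sum_n\EE\sum_{u\in\cN(n)}e^{\alpha V_u(n)}T_n^{-\alpha}=\eps^{-\alpha}\sum_nf(n-1)^{-\alpha}<\infty .
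\]
By (BC), $n+\Theta_n\le T_n$ for all large $n$. For $s\in[n-1,n]$ this gives $\Theta_s\le\eps e^\gamma f(s)e^{\gamma s}$. Since $\eps$ is arbitrary, the upper limit is $0$.

\medskip\noindent\emph{The divergent case.} It is enough to show that $\limsup_n\Theta_n/(f(n)e^{\gamma n})>0$ almost surely whenever $\sum_nf(n)^{-\alpha}=\infty$. Indeed, this can then be applied to a function $\tilde f$ with $\tilde f/f\to\infty$ whose series still diverges. As in \cite[Section 5.1]{Chen}, we look for particles that fall far behind without splitting.

Put $a_n=\gamma n+\log f(n)$. Call $u\in\cN(n)$ an \emph{$n$-candidate} if it was born during $(n-1,n]$ and $2n\le V_u(n)\le\gamma n$. Call it \emph{successful} if, after time $n$, it reaches $a_n$ before it splits and before it visits the level $n$. Let $I_u$ be the indicator of success, $p_u=\EE[I_u|\cF_n]$, and $K_n=\sum_uI_u$, the sum being over the $n$-candidates.

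A particle at $x\le a$ reaches $a$ before splitting with probability $e^{-\alpha(a-x)}$. So, for large $n$,
\[
\tfrac12f(n)^{-\alpha}e^{\alpha V_u(n)-2n}\le p_u\le f(n)^{-\alpha}e^{\alpha V_u(n)-2n}.
\]
The contribution of the $n$-candidates to $Y_n$ tends almost surely to $(1-e^{-2})Y$. To see this, note first that the particles outside $[2n,\gamma n]$ contribute an exponentially small mean, as in \eqref{out}. Second, given $\cF_{n-1}$, the contribution of the particles born before $n-1$ has mean $e^{-2}Y_{n-1}$, and its variance has exponentially small expectation by \eqref{sq}. Thus, with $\Sigma_J=\sum_{n\le J}f(n)^{-\alpha}$,
\[
\liminf_{J\to\infty}\ \Sigma_J^{-1}\sum_{n\le J}\EE[K_n|\cF_n]>0\qquad\text{almost surely.}
\]

The variables $K_n-\EE[K_n|\cF_n]$ are orthogonal. Indeed, let $u$ be an $n$-candidate and $u'$ an $n'$-candidate, with $n<n'$. Either $u$ has split by time $n'$, and then $I_u$ is determined by $\cF_{n'}$, or $u$ and $u'$ are distinct particles alive at time $n'$. In both cases $\EE[(I_u-p_u)(I_{u'}-p_{u'})|\cF_{n'}]=0$. Also, $K_n-\EE[K_n|\cF_n]$ has variance at most $\EE K_n\le f(n)^{-\alpha}$. So $\sum_{n\le J}(K_n-\EE[K_n|\cF_n])$ has variance at most $\Sigma_J$, and we conclude that $\sum_nK_n=\infty$ almost surely.

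Fix $n_0$ and $\delta>0$. Let $\sigma$ be the first time at which an $n$-candidate with $n\ge n_0$ succeeds. This is a finite stopping time. Let $u$ be that particle, $\nu$ its index, and $T=\delta e^{a_\nu}$.

Almost surely, for large $n$, every particle of $\cN(n)$ splits before time $3n$, since the probability of the contrary is at most $e^ne^{-2n}$. Also $M<n$ on $[n,3n]$ for large $n$. So, for $n_0$ large enough, $\sigma\le3\nu\le\log T$, and $u$ is not in the lead during $[\nu,\sigma]$. Given $\cF_\sigma$ and the subtrees of the other particles alive at time $\sigma$, the probability that the subtree of $u$ does not lead during $[\sigma,T]$ is $q_{M^{(u)}}(\sigma,a_\nu,T)$.

Let $M^1,M^2$ be the minima over the subtrees of the two children of the initial particle, and let $Z_1,Z_2>0$ be their contributions to $Z$. For large $n_0$, one of these subtrees does not contain $u$, so $M^{(u)}\le M^1$ or $M^{(u)}\le M^2$. Each $M^i$ is the minimum of a BBM translated in space and time, so Proposition \ref{two} applies to it, with $Z_i$ in place of $Z$. This gives
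\[
\liminf_{n_0\to\infty}q_{M^{(u)}}(\sigma,a_\nu,T)\ge w\big(\kappa\delta/\min(Z_1,Z_2)\big)\qquad\text{almost surely.}
\]
By Fatou's lemma,
\[
\PP\big[n+\Theta_n>\delta f(n)e^{\gamma n}\text{ for infinitely many }n\big]\ge\EE\,w\big(\kappa\delta/\min(Z_1,Z_2)\big).
\]
The right side tends to $1$ as $\delta\downarrow0$. This completes the proof of Theorem \ref{thmas}. \hfill$\square$

\end{document}
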